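\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\newcommand{\av}[1]{{\left\langle #1 \right\rangle}}
\newcommand{\rnd}[2]{\lfloor #1\rfloor_{#2}}

\DeclareMathOperator{\fractional}{frac}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\law}{law}
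\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Existence of $Z$-Numbers in Almost Every Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For almost every real $\alpha>1$ we find the sharp threshold for a set to contain all the fractional parts of a sequence $\xi\alpha^n$ with $\xi>0$. For every $\xi$ the limit points form a set of measure at least $1/\alpha$, and every open set of larger measure contains a whole sequence. In particular, Mahler's $Z$-numbers exist for almost every $\alpha>2$ and for almost no $\alpha<2$. We also compute the Hausdorff dimension of the set of admissible $\xi$. The existence result is stable under perturbation of the base, so it applies to the traces of almost all fractional multiplication automata.
\end{abstract}

\noindent\textbf{Keywords:} $Z$-numbers, distribution modulo 1, entropy, cellular automata

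\section*{Introduction}

For coprime $p>q>1$, multiplication by $p/q$ in base $pq$ is performed by a cellular automaton $\Pi_{p/q,pq}$. The columns of its space-time diagrams are called \emph{traces}, and Kopra~\cite{Kop20} showed that they form a subshift which is neither sofic nor synchronizing. Behind that work is the question of which restrictions on the digits can be obeyed by the trace of an actual real number. In arithmetic terms, for $\alpha>1$ and $S\subseteq[0,1)$ one asks whether the set
\[Z_\alpha(S)=\{\xi>0\mid \fractional(\xi\alpha^n)\in S\text{ for all }n\in\N\}\]
is empty~\cite{Kari12,KK17}. The elements of $Z_\alpha([0,1/2))$ are the \emph{$Z$-numbers} in base $\alpha$. Mahler's problem~\cite{Mah68} concerns their existence in base $3/2$.

The first $n$ conditions cut a unit interval into about $\alpha^n$ pieces. If the conditions were independent, a proportion $\abs{S}^n$ of the pieces would survive, which suggests the threshold $\abs{S}=1/\alpha$. It agrees with the case $\alpha=p/q$, $S=[0,1/q)$, where solutions exist for $p>q^2$~\cite{Tij72,Fla92} and are conjectured not to exist for $p<q^2$~\cite{AEV25}. The known general bounds do not reach it. Tijdeman~\cite{Tij72} confined a sequence to an interval of length $1/(\alpha-1)$ when $\alpha>2$, which gives $Z$-numbers for $\alpha>3$. Dubickas~\cite{Dub06} decided their existence for some special smaller bases. For $\alpha=1+\epsilon$, Peres and Schlag~\cite{PS10} showed that an interval of length $c\epsilon/\abs{\log\epsilon}$ can be avoided. In the other direction, intervals shorter than $1/p$ are impossible for $\alpha=p/q$~\cite{FLP95}, and Pisot's method~\cite{Pis38} excludes intervals around $0$ shorter than $(1+\alpha)^{-2}$ for all but countably many $\alpha$. See~\cite{Bug12} for a survey.

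In this paper we prove that $1/\alpha$ is the true threshold for almost every $\alpha$, whatever the shape of $S$. By Theorem~\ref{exist}, $Z_\alpha(S)$ is nonempty for every open set $S$ with $\abs{S}>1/\alpha$, even if the target is translated arbitrarily at each step. By Theorem~\ref{nonexist}, the limit points of $\xi\alpha^n$ modulo $1$ form a set of measure at least $1/\alpha$ for \emph{every} $\xi\neq0$. Unlike in Koksma's equidistribution theorem~\cite{Kok35}, the exceptional bases do not depend on $\xi$. Thus the set of bases that have $Z$-numbers is $(2,\infty)$ up to measure zero (Corollary~\ref{threshold}). For a fixed open $S$, the bases above the threshold for which existence fails lie in a \emph{closed} null set, so existence also holds for almost all fractions $p/q>1/\abs{S}$ (Corollary~\ref{automata}).

Some bases have to be excluded. For a fixed fraction there are arbitrarily small unions of intervals that contain a sequence and arbitrarily large ones that do not~\cite{KK17}, and the exceptions to Theorem~\ref{nonexist} have full Hausdorff dimension~\cite{BM12}. We do not decide Mahler's original case $\alpha=3/2$.

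The proof has two parts. In Section~\ref{secCount} we bound the number of surviving pieces from above, also when the base varies. That section adapts the entropy method of Hochman~\cite{Hoc14} and of Jordan and Rapaport~\cite{JR21}, and its conclusion is analogous to the slicing theorems of Shmerkin~\cite{Shm19} and Wu~\cite{Wu19}. Such arguments control a large population of survivors at \emph{most} times. Existence needs more, because the population could die at a single exceptional time. We reach \emph{all} times in Section~\ref{secEqui} by means of a comparison between two noisy channels, proved in Section~\ref{secNoise}. We also borrow the comparison of nearby polynomials from Sprind\v{z}uk~\cite{Spr69}, the splitting off of a convolution factor from Shmerkin~\cite{Shm14}, and the use of a recurrent compact set from Moreira and Yoccoz~\cite{MY01}.

\section{Preliminaries}

We identify $\T=\R/\Z$ with $[0,1)$ and write $\abs{S}$ for the Lebesgue measure of $S\subseteq\T^k$. The shift map on $\T^\N$ is $\sigma$. Subwords of a sequence $z$ are denoted by $z_{[a,b)}$, $z_{<a}$ and $z_{\geq b}$, and indices at which $z$ is undefined are ignored. Rounding down to a multiple of $1/Q$ is denoted by $\rnd{\cdot}{Q}$. The letters $c$ and $C$ denote positive constants.

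\begin{definition}
For $\alpha>1$, $S\subseteq\T$ and $z\in\T^\N$ let
\[Z_\alpha(S,z)=\{\xi>0\mid z_i+\xi\alpha^i\in S\text{ for all }i\in\N\}.\]
\end{definition}

Let $\e(x)=\exp(2\pi\sqrt{-1}\,x)$. We identify an integer polynomial $P=\sum_{i<k}P_i\zeta^i$ with the character $z\mapsto\e(\sum P_iz_i)$ of $\T^k$. Its \emph{weight} is $\wt(P)=\sum\abs{P_i}^{1/2}$.

\begin{definition}
A \emph{mollifier} is a continuous probability density $\phi$ supported in an interval $[0,r]$ with $r<1/2$, such that $|\hat\phi(s)|\leq C\exp(-c\abs{s}^{1/2})$ for all $s\in\R$.
\end{definition}

Mollifiers exist for every $r$: take a Gevrey bump function. We also regard them as densities on $\T$. After decreasing $c$ we may take $C=1$ at integer points. Hence convolving every coordinate with $\phi$ multiplies the Fourier coefficient at $P$ by a number of modulus at most $e^{-c\wt(P)}$.

We use entropy $H$, mutual information $I$, their chain rules, and the data processing, Fano and Pinsker inequalities~\cite{CT06}. If $X\in\T^k$ has density $f$, its \emph{deficiency} is $D(X)=D(f)=\int f\log f$. If it has no density, then $D(X)=\infty$. This is the relative entropy with respect to Lebesgue measure, and it is weakly lower semicontinuous. We will need the following standard facts.

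\begin{itemize}
\item[(E1)] $D(f)\leq\log\|f\|_2^2$, and $D(X)\geq-\log\abs{E}$ if $X$ takes its values in $E$. For finite deficiencies $D(X,X')=D(X)+D(X')+I(X;X')$, and $I(V;X+V)=D(X)-D(X+V)$ if $V$ is independent of $X$.
\item[(E2)] If $X$ takes values in a fixed finite set, then $H(X\mid Y)$ is a uniformly continuous function of $\law(X,Y)$ in the total variation norm $\|\cdot\|$. The modulus of continuity does not depend on the range of $Y$, as one sees by coupling.
\item[(E3)] Let $\eta\in\T^k$ have independent coordinates with a fixed smooth positive density, and let $v\in\R^k$ be independent of $\eta$. Then $I(v;v+\eta)\leq C\,\E\abs{v-v_0}^2$ for every constant vector $v_0$, with $C$ independent of $k$. Indeed, the relative entropy between two translates of $\eta$ is at most quadratic in the translation. The same holds for a fixed nondegenerate Gaussian $\eta$.
\end{itemize}

\begin{remark}
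Several proofs consider a sequence of objects whose lengths $n$ tend to infinity. To avoid passing to subsequences, we take limits and $o(n)$ terms in such a sequence along a fixed nonprincipal ultrafilter. For bounded numbers $a_t$, which may depend on the object, we write
\[\av{a_t}=\lim\frac1n\sum_{0\leq t<n}a_t.\]
Note that $\av{a_{t+1}}=\av{a_t}$.
\end{remark}

\section{Nonresonant Bases}

In this section we introduce the only arithmetic property of the base that we need, and show that almost every base has it.

\begin{definition}\label{nonres}
A number $\alpha>1$ is \emph{nonresonant} if there is an $\epsilon_0>0$ such that $\abs{P(\alpha)}>\alpha^{n/2}$ for every integer polynomial $P$ of sufficiently large degree $n$ with $\wt(P)\leq\epsilon_0n$.
\end{definition}

\begin{lemma}\label{separation}
Let $\alpha$ be nonresonant. For every $B$ there is an integer $M$ such that, for all large $k$, every nonzero integer polynomial $P$ of degree less than $k$ with coefficients bounded by $B$ satisfies $\abs{P(\alpha)}\geq\alpha^{-Mk/2}$. In particular $\alpha$ is transcendental.
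\end{lemma}
\begin{proof}
Apply the definition to $\zeta^{Mk}P$ with $M\geq\sqrt B/\epsilon_0$.
\end{proof}

\begin{lemma}\label{count}
Let $0<\delta<1$. There are at most $\exp(C\delta^{1/4}n)$ ways to choose at most $\delta n$ positions in $[0,n]$ and to fill them with integers of total weight at most $n$.
\end{lemma}
\begin{proof}
Give a choice with $j$ positions and weight $w$ the mass $\delta^j\exp(-\delta^{1/4}w)$. The total mass of all choices is at most $(1+C\delta^{1/2})^{n+1}$, and each choice that we count has mass at least $\delta^{\delta n}\exp(-\delta^{1/4}n)$.
\end{proof}

\begin{proposition}\label{ae}
Almost every $\alpha>1$ is nonresonant.
\end{proposition}
\begin{proof}
We reverse the polynomials and put $\lambda=1/\alpha$. Fix $0<\lambda_0<\lambda_1<r_1<r_2<r_3<1$. Constants will depend only on these numbers. For a small $\epsilon>0$, call $(P,\lambda)$ an \emph{$n$-pair} if $P$ is an integer polynomial, $\lambda\in[\lambda_0,\lambda_1]$ and
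\[\deg P\leq n,\qquad P(0)\neq0,\qquad \wt(P)\leq\epsilon n,\qquad \abs{P(\lambda)}\leq\lambda_1^{n/2}.\]
By the Borel--Cantelli lemma it suffices to show that, for some $\epsilon$ and all large $n$, the numbers $\lambda$ occurring in $n$-pairs form a set of measure at most $\exp(-cn/\log^3n)$.

Let $f$ be a polynomial with $\abs{f(0)}\geq1$ and $\abs{f}\leq B$ on $\abs{\zeta}\leq r_3$, where $B\geq2$. By Jensen's formula it has at most $C\log B$ zeros $\beta$ in $\abs{\zeta}\leq r_2$. Dividing them out and applying Harnack's inequality gives the two-sided estimate
\begin{equation}\label{jensen}
\abs{f(\zeta)}=B^{O(1)}\prod_\beta\abs{\zeta-\beta}\qquad\text{for }\abs{\zeta}\leq r_1.
\end{equation}

Apply this to an $n$-pair with $B=n^2$. Order the zeros $\beta_1,\dots,\beta_s$ by increasing distance from $\lambda$, and put $d_i=\min(n,\log^+\abs{\lambda-\beta_i}^{-1})$ and $d_{s+1}=0$. Then $\sum_m m(d_m-d_{m+1})=\sum_i d_i\geq cn$. Hence for some $m\leq C\log n$ we have $d_m-d_{m+1}\geq3g$, where $g=c_1n/m^3$. Choose an integer $j\in[d_{m+1}+g,d_m-g]$ and let $\rho=e^{-j}\leq e^{-g}$. Exactly $m$ zeros lie within $\rho e^{-g}$ of $\lambda$, and the other $\beta_i$ are at distance at least $\rho e^g$. With $K=e^{g/2}$, there is therefore an integer $A=O(n\log n)$ such that
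\begin{equation}\label{cluster}
\abs{P(\zeta)}=n^{O(1)}e^A\abs{\zeta-\lambda}^m\qquad\text{for }\rho\leq\abs{\zeta-\lambda}\leq2K\rho.
\end{equation}

Suppose first that $m>m_0$, where $m_0$ is a large constant. Let $B=e^{c_2m}$ with $c_2$ small. Call a position $t\geq0$ \emph{heavy} if $\abs{P_{t+i}}>B(i+1)^2$ for some $i\geq0$. There are at most $\wt(P)/\sqrt B$ heavy positions. The \emph{type} of the pair consists of $m$, $\rho$, $A$, the heavy positions, and the coefficients at those positions. By Lemma~\ref{count}, the number of types with a given $m$ is at most $n^3\exp(CB^{-1/8}n)\leq e^{g/6}$.

Let $(P,\lambda)$ and $(P^*,\lambda^*)$ have the same type, with $\abs{\lambda-\lambda^*}\leq\rho$, and let $R=P^*-P$. If $R\neq0$, write $R=\zeta^tR_0$ with $R_0(0)\neq0$. The position $t$ is not heavy, so $\abs{R_0}\leq CB$ on $\abs{\zeta}\leq r_3$. By the choice of $c_2$ and $m_0$, the product in~\eqref{jensen} for $R_0$ has at most $m/2$ factors.

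On the circle $\abs{\zeta-\lambda}=2\rho$ we have $\abs{R}\leq n^Ce^A\rho^m$ by~\eqref{cluster}. Since $K\rho<1/n$, the factor $\abs{\zeta}^t$ varies by a bounded ratio within distance $K\rho$ of $\lambda$. So on the circle $\abs{\zeta-\lambda}=K\rho$ we have $\abs{R}\leq n^Ce^A\rho^mK^{m/2}$, and hence $\abs{R/P}\leq n^CK^{-2}$. The last bound also holds if $R=0$. Integrating over this circle gives
\[\Big|\sum_{i\leq m}(\beta^*_i-\beta_i)\Big|=\frac1{2\pi}\Big|\oint\log(1+R/P)\,d\zeta\Big|\leq n^C\rho/K.\]
Thus $\abs{\lambda-\lambda^*}\leq\rho e^{-g/3}$. It follows that each type accounts for a set of measure at most $2e^{-g/3}$. Summing over the types and over $m$ gives the required bound.

If $m\leq m_0$, then $\lambda$ lies within $\exp(-c_1n/m_0^3)$ of a zero of $P$. By Lemma~\ref{count} there are at most $n\exp(C\epsilon^{1/4}n)$ possible zeros. As $m_0$ does not depend on $\epsilon$, a small $\epsilon$ makes this contribution exponentially small.
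\end{proof}

\section{Counting the Survivors}\label{secCount}

In this section $\alpha$ is nonresonant. We treat two cases together. For $d=1$ let $T=\alpha$, and for $d=2$ let $T=\alpha\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $x\in\R^d$ let $\tau(x)\in\T^\N$ be the sequence of first coordinates of $T^ix$ modulo $1$, so that
\[\tau(\xi)_i=\xi\alpha^i,\qquad \tau(u,v)_i=(u+iv)\alpha^i.\]
The second sequence is the first-order change of $\xi\alpha^i$ when both $\xi$ and $\alpha$ vary.

Let $[x]_t=\lfloor T^tx\rfloor\in\Z^d$. The level sets of this function are the \emph{cells} of level $t$. Since $\|T^{-k}\|$ decays exponentially, a cell of level $t$ meets $O(\alpha^{dk})$ cells of level $t+k$, and a cell of level $t+k$ meets $O(1)$ cells of level $t$.

\begin{definition}
An \emph{instance} consists of a length $n$, a point $z\in\T^\N$ and a random point $x$ in a translate of $[0,1]^d$. We write $W=z+\tau(x)$. For a sequence of instances with $n\to\infty$ we write $h=\lim H([x]_n)/n$. The sequence is \emph{diffuse} if
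\[\lim_{\rho\to0}\Big\langle\E\sup_{\mathcal H}\Prob\big(\dist(T^tx,\mathcal H)\leq\rho\bigm|[x]_t\big)\Big\rangle=0,\]
where $\mathcal H$ ranges over the affine hyperplanes of $\R^d$. For $d=1$ these are points.
\end{definition}

The next lemma says that in a diffuse sequence every local bias of $W$ has to be paid for in full by entropy of $x$.

\begin{lemma}\label{rigid}
Let $\eta\in\T^\N$ be independent of $x$, with independent coordinates whose common density is a positive trigonometric polynomial. For every diffuse sequence and every $J$,
\[\av{D((W+\eta)_{[t,t+J)})}\leq J(d\log\alpha-h).\]
\end{lemma}
\begin{proof}
Let $g_0,g_1,\dots$ be standard Gaussian vectors in $\R^d$, independent of each other and of everything else. Put $\tilde W=W+\eta$, $U_t=\sum_{s\geq t}T^{-s}g_s$ and $X^t=\tilde W+\tau(U_t)$. Define
\[D_k=\av{D(\tilde W_{[t,t+k)})},\qquad K_k=\av{I(U_t;X^t_{[t,t+k)})}.\]
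By (E1), the sequence $D_k=O(k)$ is superadditive and $D_k-K_k=\langle D(X^t_{[t,t+k)})\rangle$. It is therefore enough to prove
\begin{equation}\label{twoclaims}
K_k\leq k(d\log\alpha-h)+O(1)\qquad\text{and}\qquad D_k-K_k=o(k).
\end{equation}

\emph{Step 1: the first claim.} Let $V=[x+U_t]_{t+k}$. Given $V$, the vector $T^i(x+U_t)$ is known up to $O(\|T^{i-t-k}\|)$. By (E3),
\[I(U_t;X^t_{[t,t+k)}\mid V)\leq I(x+U_t;X^t_{[t,t+k)}\mid V)=O(1).\]
As $U_t$ is independent of $x$ and $T^tU_t$ has a fixed Gaussian law,
\begin{align*}
I(U_t;V)&\leq H(V\mid[x]_t)-H(V\mid[x]_t,U_t)\\
&\leq dk\log\alpha-H([x]_{t+k}\mid[x]_t)+O(1).
\end{align*}
By telescoping, the average of $H([x]_{t+k}\mid[x]_t)$ is at least $kh$. This proves the first claim.

\emph{Step 2: two approximate independences.} Let $b=a+j$ and $b'=b+k$, where averages are taken over $a$. Put $A=\tilde W_{[b,b')}$, $\Sigma=X^a_{[a,b)}$ and $G=g_{[a,b)}$. The Gaussians are independent of $\tilde W$, so
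\begin{equation}\label{ind1}
\av{I(G;A\mid\Sigma)}\leq\av{I(\tilde W_{[a,b)};A)}=D_{j+k}-D_j-D_k.
\end{equation}
The chain rule gives
\begin{align*}
I(U_a;X^a_{[a,b')})&\geq I(G;\Sigma)+I(G;X^a_{[b,b')}\mid\Sigma)+I(U_b;X^b_{[b,b')}),\\
I(U_a;\Sigma)&=I(G;\Sigma)+I(U_b;\Sigma\mid G).
\end{align*}
Here $I(U_b;\Sigma\mid G)\leq I(U_b;\Sigma\mid G,x)=O(1)$ by (E3), because $\sum_{i<b}\E|T^iU_b|^2=O(1)$. Hence
\begin{equation}\label{ind2}
0\leq\av{I(G;X^a_{[b,b')}\mid\Sigma)}\leq K_{j+k}-K_j-K_k+O(1).
\end{equation}
By Fekete's lemma both $D_k/k$ and $K_k/k$ converge. Take $M$ from Lemma~\ref{separation}, with $B$ the degree of the density of $\eta$, and put $j=Mk$. Then both~\eqref{ind1} and~\eqref{ind2} are $o(j)$.

Choose $a$ uniformly in $[0,n)$ and $t$ uniformly in $[a,b)$. All laws below are taken with $a$ and $t$ fixed. Call a quantity \emph{negligible} if its mean tends to zero when first $n\to\infty$ and then $k\to\infty$. Let $\mathcal G=(\Sigma,g_{[a,t)})$. For fixed $l$, after discarding the last $l$ values of $t$, the chain rule shows that
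\begin{equation}\label{localind}
I(g_{[t,t+l)};A\mid\mathcal G)\quad\text{and}\quad I(g_{[t,t+l)};X^t_{[b,b')}\mid\mathcal G)\quad\text{are negligible.}
\end{equation}

\emph{Step 3: translation invariance.} Put $\theta(v)=\tau(T^{-t}v)_{[b,b')}$, $u=T^tU_t$ and $u_l=\sum_{s<l}T^{-s}g_{t+s}$, so that $X^t_{[b,b')}=A+\theta(u)$. Let $u^*$ be a new independent Gaussian vector with the law of $T^tU_{t+1}$, and let $A^*=A+\theta(u^*)$. Conditionally on $\mathcal G$, let $\mu_v$ be the law of $A^*+\theta(v)$ for a constant $v\in\R^d$, let $\mu'$ be the law of $A^*+\theta(u)$, and let $\nu$ be the law of $u$. The function $N(v)=\|\mu_v-\mu_0\|$ is symmetric and subadditive. The smoothing by $u^*$ gives $N(v)\leq C\abs{v}$.

Condition now on $(\mathcal G,u_l)$. By~\eqref{localind} and Pinsker's inequality, the law of $A^*+\theta(u_l)$ is at negligible distance from $\mu_{u_l}$, and the law of $A^*+\theta(u)$ is at negligible distance from $\mu'$. The mean distance between these two laws is at most $C\,\E\abs{u-u_l}$, which tends to zero as $l\to\infty$. So $\|\mu_u-\mu'\|$ is negligible, and therefore so is $\iint N(v-v')\,d\nu(v)\,d\nu(v')$.

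The variable $\mathcal G$ is a function of $x+U_t$, $\eta$ and $g_{[a,t)}$, and the last two are independent of $(x,U_t)$. Writing $\mathcal H^\rho$ for the open $\rho$-neighborhood of $\mathcal H$, we obtain
\begin{align*}
\E\sup_{\mathcal H}\nu(\mathcal H^\rho)&\leq\E\sup_{\mathcal H}\Prob(T^tx\in\mathcal H^\rho\mid x+U_t,[x]_t)\\
&\leq C\,\E\sup_{\mathcal H}\Prob(T^tx\in\mathcal H^\rho\mid[x]_t).
\end{align*}
The second inequality follows from Bayes' formula, with $C=\int\sup_{y\in[0,1]^d}f(v-y)\,dv$ and $f$ the density of $u$.

The functions $N$ lie in a compact set for locally uniform convergence, and the mean of $\nu$ is a fixed Gaussian measure. So the random pairs $(N,\nu)$ are tight. In any limit law, almost surely $N$ vanishes on $\supp\nu-\supp\nu$, and by diffuseness $\nu$ gives no mass to hyperplanes. The zero set of $N$ is a closed subgroup of $\R^d$, and a proper closed subgroup lies in countably many hyperplanes. Thus $N=0$ in the limit, which means that $N(v)$ is negligible for each $v$. By convexity, so is the distance between the unconditional laws of $A^*$ and $A^*+\theta(v)$.

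\emph{Step 4: the second claim.} Let $g$ be a new standard Gaussian vector, and let $\bar g$ be a finite-valued function of $g$ that approximates it. By (E1) and (E3),
\begin{align*}
D(X^{t+1}_{[b,b')})-D(X^t_{[b,b')})&=I(g;A^*+\theta(g))\\
&\leq I(\bar g;A^*+\theta(g))+C\,\E\abs{g-\bar g}^2.
\end{align*}
The first term on the right is negligible by Step 3 and (E2), and the second is as small as we like. Summing over $t\in[a,b)$ gives
\[D_k-K_k=\av{D(X^b_{[b,b')})}=\av{D(X^a_{[b,b')})}+o(k).\]
The Fourier coefficient of $X^a_{[b,b')}$ at $P\neq0$ vanishes unless the coefficients of $P$ are bounded by $B$. In that case the first coordinate of $g_a$ bounds its modulus by $\exp(-2\pi^2\alpha^{2j}P(\alpha)^2)\leq\exp(-\alpha^j)$. For large $k$ the density of $X^a_{[b,b')}$ is therefore at most $2$. This proves~\eqref{twoclaims}.
\end{proof}

Let $\psi$ be a continuous probability density on $\T$ and write $\Psi_n(z)=\prod_{i<n}\psi(z_i)$. The \emph{free energy} of an instance is
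\[F_n=H([x]_n)+\E\log\Psi_n(W).\]
By Gibbs' inequality, its supremum over the random points of a given subset $\mathcal X$ of a unit cube is
\begin{equation}\label{gibbs}
\log\sum_{\Delta}\ \sup_{x\in\Delta\cap\mathcal X}\Psi_n(z+\tau(x)),
\end{equation}
where $\Delta$ runs through the cells of level $n$ that meet $\mathcal X$.

Let $\Phi_n$ be the supremum of $F_n$ over all instances of length $n$. Conditioning on $[x]_n$ turns $(\sigma^nz,T^nx)$ into an instance, so $\Phi_{n+l}\leq\Phi_n+\Phi_l$. We write $\gamma_d=\lim\Phi_n/n$ for $d=1,2$, and $\gamma_0=\log\max\psi$. Let $\Phi^\rho_n$ be the supremum restricted to instances in which $x$ stays within distance $\rho$ of some hyperplane.

\begin{lemma}\label{lines}
$\limsup_{l\to\infty}\lim_{\rho\to0}\Phi^\rho_l/l\leq\gamma_{d-1}$.
\end{lemma}
\begin{proof}
For $d=1$ and small $\rho$, the point $x$ visits at most two cells of level $l$, and the claim is clear.

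Let $d=2$, fix $L$, and write $\Phi'_L$ for the supremum in dimension one. There is a $\rho_0>0$ such that $F_L\leq\Phi'_L+C$ whenever $x$ lies in a horizontal strip of height $\rho_0$, with $C$ independent of $L$. To see this, take one point of the strip from each cell in~\eqref{gibbs} and move these points vertically onto one horizontal line. For small $\rho_0$ this changes the sum by at most $1$ and leaves boundedly many points in each cell. Along a horizontal line, $z+\tau(x)$ is a one-dimensional family with a different $z$.

A line with direction $(v_1,v_2)$ is mapped by $T^t$ to a line of slope $v_2/(v_1+tv_2)$. This has modulus at most $\rho_0/2$ for all but $4/\rho_0+1$ values of $t$. Suppose that $\rho$ is small in terms of $l$ and $\rho_0$. Then for each of the other $t<l$, conditioning on $[x]_t$ places $T^tx$ in a horizontal strip of height $\rho_0$. Cutting $[0,l)$ into blocks of length $L$ gives $\Phi_l^\rho\leq(l/L)(\Phi'_L+C)+O_L(1)$. Now let $l\to\infty$ and then $L\to\infty$.
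\end{proof}

\begin{proposition}\label{pressure}
For $d=1,2$ we have $\gamma_d\leq\max(d\log\alpha,\gamma_{d-1})$.

Moreover, suppose that $d=1$, that $\max\psi<\alpha$, and that a sequence of instances satisfies $F_n\geq n\log\alpha-o(n)$. Then $h\geq\log\alpha-D(\psi)$. For every $J$ and for $t$ uniform in $[0,n)$, the measure $\law(W_{[t,t+J)})$ converges weakly, in probability, to the measure with density $\Psi_J$.
\end{proposition}
\begin{proof}
Assume that $\gamma_d>\gamma_{d-1}$ and take any sequence of instances with $F_n/n\to\gamma_d$. We first show that it is diffuse. Let $F_{t,l}$ be the free energy at length $l$ of $(\sigma^tz,T^tx)$ conditioned on $[x]_t$. The chain rule in each residue class modulo $l$ gives
\[\frac1n\sum_{t\leq n-l}\E(\Phi_l-F_{t,l})\leq\Phi_l-l\gamma_d+o(1).\]
If the conditional law gives mass $m$ to the closed $\rho$-neighborhood of a hyperplane, then splitting it into two parts shows that $\Phi_l-F_{t,l}\geq m(\Phi_l-\Phi^\rho_l)-\log2$. By Lemma~\ref{lines}, $\Phi_l-\Phi_l^\rho\geq cl$ when $l$ is large and $\rho$ is small in terms of $l$. So the average in the definition of diffuseness is at most $(\Phi_l-l\gamma_d+\log2)/(cl)$. This tends to zero as $l\to\infty$.

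The random measure $\law(W_{[t,t+J)})$ converges in distribution to a random probability measure $\mu$ on $\T^J$. Apply Lemma~\ref{rigid} and let the density of $\eta$ run through an approximate identity. Lower semicontinuity gives $\E D(\mu)\leq J(d\log\alpha-h)$. Since $\log\Psi_J$ is upper semicontinuous, we also have $J\gamma_d\leq Jh+\E\int\log\Psi_J\,d\mu$. Together these give
\[\E\Big(D(\mu)-\int\log\Psi_J\,d\mu\Big)\leq J(d\log\alpha-\gamma_d).\]
The left side is the mean relative entropy of $\mu$ with respect to $\Psi_J$. It is nonnegative, so $\gamma_d\leq d\log\alpha$.

The assumptions of the second part force $\gamma_1=\log\alpha>\gamma_0$ and $F_n/n\to\gamma_1$. The relative entropy then vanishes, so $\mu$ has density $\Psi_J$ almost surely, and $\gamma_1\leq h+D(\psi)$.
\end{proof}

We will need this equidistribution also after conditioning on the distant past.

\begin{definition}
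Let $\pi$ be a probability vector on a finite alphabet. A sequence of random words $W$ with lengths $n\to\infty$ \emph{imitates} $\pi$ if for every $J$
\[\lim_{l\to\infty}\av{\E\big\|\law(W_{[t,t+J)}\mid W_{<t-l})-\pi^{\otimes J}\big\|}=0.\]
\end{definition}

Let $d=1$, let $x=\xi\in[0,1]$, and put $\bar W=\rnd{W}{Q}$ for an integer $Q\geq\alpha+1$. We record two facts.
\begin{itemize}
\item[(R1)] On a cell of level $t+l$, the word $\bar W_{[t,t+l)}$ takes $O_Q(l)$ values. Indeed, $\bar W_i$ has at most $Q\alpha^{i-t-l}+1$ jumps there.
\item[(R2)] If two points in the same half of $[0,1]$ give the same word $\bar W_{<t}$, then their distance $\delta$ is at most $\alpha^{-t}$. Indeed, $\alpha/Q\leq1-1/Q$, so induction gives $\delta\alpha^i<1/Q$ for all $i<t$.
\end{itemize}

\begin{lemma}\label{mixing}
If $\max\psi<\alpha$ and $F_n\geq n\log\alpha-o(n)$, then $\bar W_{<n}$ imitates the law $\pi$ of $\rnd{w}{Q}$, where $w$ has density $\psi$.
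\end{lemma}
\begin{proof}
Fix $J$ and $\epsilon>0$. There is a $\delta>0$ such that every instance of length $l\geq1/\delta$ with $F_l\geq l(\log\alpha-\delta)$ satisfies
\begin{equation}\label{finiteform}
\frac1l\sum_{t<l}\big\|\law(\bar W_{[t,t+J)})-\pi^{\otimes J}\big\|\leq\epsilon,
\end{equation}
since a sequence of counterexamples would contradict Proposition~\ref{pressure}.

Let $\mathcal F_a$ consist of $\bar W_{<a}$ and the half of $[0,1]$ that contains $\xi$. By (R2), conditioning on $\mathcal F_a$ makes $(\sigma^az,\alpha^a\xi)$ an instance, to which we give length $l$. By (R1),
\[H([\xi]_{a+l}\mid\mathcal F_a)\geq H(\mathcal F_{a+l}\mid\mathcal F_a)-O(\log l).\]
Sum this over the multiples $a\leq n-l$ of $l$ and use (R2) again. It follows that, as $n\to\infty$, the mean free energy of the conditioned instances is at least $l\log\alpha-O(\log l)$. None of them exceeds $\Phi_l\leq l\log\alpha+o(l)$. For large $l$, Markov's inequality shows that all but a proportion $\epsilon$ of them satisfy~\eqref{finiteform}. Finally, if $a\leq t<a+l$, then $\bar W_{<t-l}$ is a function of $\mathcal F_a$, and the claim follows by convexity of the norm.
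\end{proof}

\section{Comparison of Noisy Channels}\label{secNoise}

A word that imitates $\pi$ may have much less entropy than a word with independent letters of law $\pi$. In this section we show that, when used as noise, it hides no more of an arbitrary message than the independent word does.

Fix a finite alphabet $\Gamma$ and a map $f:\Gamma^2\to\Gamma$. Consider a sequence of random words $R,W,w\in\Gamma^n$ and random variables $Z$, where $(R,Z)$, $W$ and $w$ are independent. Nothing is assumed about the joint law of the message $R$ and the side information $Z$. Put $Y_i=f(R_i,W_i)$ and $Y'_i=f(R_i,w_i)$.

\begin{proposition}\label{transfer}
If $W$ imitates $\pi$ and $w$ has law $\pi^{\otimes n}$, then
\[H(R\mid Y,Z)\leq H(R\mid Y',Z)+o(n).\]
\end{proposition}
\begin{proof}
All entropies in this proof are conditioned on $Z$. For a window $B=[t,t+J)$ let
\[\mathcal E=(Y_{<t-l},\ R_{[t+J,t+J+m)},\ Y'_{\geq t+J}),\]
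and define
\[\Theta(J,l,m)=\frac1J\av{H(R_B\mid\mathcal E)},\qquad\Lambda(J,l,m)=\frac1J\av{H(R_B\mid\mathcal E,Y'_B)}.\]
Both are bounded, nondecreasing in $l$ and nonincreasing in $m$. Denote their limits as $m\to\infty$ by $\Theta(J,l)$ and $\Lambda(J,l)$. Denote the limits of these as $l\to\infty$ by $\Theta(J,\infty)$ and $\Lambda(J,\infty)$.

Once $R_i$ is known, $Y'_i$ carries no information about the other variables. The chain rule from right to left therefore gives $\Theta(J,l)=\frac1J\sum_{j<J}\Theta(1,l+j)$. For the same reason
\[I(R_B;Y_{[t-l,t)}\mid\mathcal E,Y'_B)\leq I(R_B,Y'_B;Y_{[t-l,t)}\mid\mathcal E)=I(R_B;Y_{[t-l,t)}\mid\mathcal E).\]
Consequently
\[\Lambda(J,\infty)-\Lambda(J,0)\leq\Theta(J,\infty)-\Theta(J,0)=\Theta(1,\infty)-\frac1J\sum_{j<J}\Theta(1,j),\]
which tends to zero as $J\to\infty$.

Let $\Lambda=\liminf_J\Lambda(J,\infty)$ and $\epsilon>0$. We choose four parameters in order.
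\begin{enumerate}
\item Choose $J$ with $\Lambda(J,\infty)<\Lambda+\epsilon$.
\item Choose $l$ so that, for all $m$,
\begin{equation}\label{swap}
\av{H(R_B\mid\mathcal E,Y_B)}\leq J(\Lambda(J,l,m)+\epsilon).
\end{equation}
This is possible by (E2). The variable $\mathcal E$ is a function of $(R,W_{<t-l},w_{\geq t+J})$, so replacing $W_B$ by $w_B$ changes the joint law by at most the quantity in the definition of imitation.
\item Choose $m$ with $\Lambda(J,l,m)<\Lambda+\epsilon$.
\item Choose a multiple $L$ of $J$ with $\Lambda(L,0)>\Lambda-\epsilon$ and $(m+J)\log\abs{\Gamma}<\epsilon L$.
\end{enumerate}

Let $G_a=H(R\mid Y_{<a},Y'_{\geq a})$ and $b=a+L$. Expand both $G_a$ and $G_b$ by first revealing $R_{[a,b)}$. The remaining entropy equals $H(R\mid R_{[a,b)},Y_{<a},Y'_{\geq b})$ in $G_a$, and it is at most this in $G_b$. Therefore
\begin{equation}\label{hybrid}
G_b-G_a\leq H(R_{[a,b)}\mid Y_{<b},Y'_{\geq b})-H(R_{[a,b)}\mid Y_{<a},Y'_{\geq a}).
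\end{equation}
The second entropy has average $L\Lambda(L,0,0)\geq L\Lambda(L,0)>L(\Lambda-\epsilon)$.

Expand the first entropy from right to left in windows $B=[t,t+J)$. The term for $B$ is $H(R_B\mid R_{[t+J,b)},Y_{<b},Y'_{\geq b})$, and adding $Y'_{[t+J,b)}$ to its conditioning changes nothing. If $t+J+m\leq b$, it is thus at most $H(R_B\mid\mathcal E,Y_B)$. The other windows contribute at most $\epsilon L$. By~\eqref{swap}, the first entropy has average at most $L(\Lambda+3\epsilon)$.

Averaging~\eqref{hybrid} over $a$ now gives $\lim(G_n-G_0)/n\leq4\epsilon$.
\end{proof}

\section{Equidistribution at All Times}\label{secEqui}

In this section $d=1$ and $\alpha$ is nonresonant. Fix a continuous density $\psi_0$ with $\max\psi_0<\alpha$ and a mollifier $\phi$. Put $\psi_1=\psi_0*\phi$ and $\psi=\psi_1*\phi$. By Proposition~\ref{pressure} and~\eqref{gibbs},
\begin{equation}\label{upper}
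\int_0^1\Psi_n(z+\tau(\xi))\,d\xi\leq\alpha^{-n}\sum_\Delta\ \sup_{\xi\in\Delta\cap[0,1]}\Psi_n(z+\tau(\xi))\leq e^{o(n)}
\end{equation}
uniformly in $z$. The same bound holds on every unit interval, and also with $\psi_0$ or $\psi_1$ in place of $\psi$.

Let $U$ be a real random variable with a Schwartz density whose Fourier transform is supported in $(-1,1)$. Each $U\alpha^i$ is then uniform modulo $1$. We first treat independent noise.

\begin{lemma}\label{average}
For every $r>0$ there are a bounded density $\chi$ supported in $[0,r]$ and an integer $M$ with the following property. Let $n\geq Mk$. Let the $w_i$ be independent of each other and of $U$, with density $\psi$ for $i<n$ and density $\chi$ for $n\leq i<n+k$. Then $D((U\alpha^i+w_i)_{i<n+k})=o(n)$.
\end{lemma}
\begin{proof}
Take $\chi=\phi'*\phi'$ for a mollifier $\phi'$ with small support. Let $f$ be the density of the vector, and let $f_1$ be the corresponding density with $\psi_1,\phi'$ in place of $\psi,\chi$. By (E1) it suffices to bound $\sum_P|\hat f(P)|^2$ by $e^{o(n)}$.

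The terms with $\deg P<n$ add up to the squared $L^2$ norm of the marginal density $y\mapsto\E\Psi_n(y-\tau(U))$. This is at most $e^{o(n)}$ by~\eqref{upper}. If $\deg P\geq n$ and $\hat f(P)\neq0$, then $\abs{P(\alpha)}<1$, so $\wt(P)>\epsilon_0n$. These terms contribute at most
\[e^{-cn}\|f_1\|_2^2\leq e^{-cn}\|f_1\|_\infty\leq e^{-cn+o(n)}(\max\phi')^k,\]
which tends to zero if $M$ is large.
\end{proof}

We transfer this estimate to an arbitrary fixed $z$. It shows that the survivors at time $n$ cannot have their next $k$ positions concentrated in an exponentially small set.

\begin{proposition}\label{nonconc}
For all $c,r>0$ there are $M$ and $\delta>0$ such that the following holds for all large $n$ with $Mk\leq n\leq2Mk$. Let $z\in\T^\N$, and let $E\subseteq\T^k$ be a Borel set with $\abs{E}\leq e^{-ck}$. Suppose that $\mathcal X\subseteq[0,1]$ has at most one point in each cell of level $n$, and that
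\[(z+\tau(\xi'))_{[n,n+k)}+[-r,r]^k\subseteq E\qquad\text{whenever }\dist(\xi',\mathcal X)\leq\alpha^{-n}.\]
Then $\alpha^{-n}\sum_{\xi\in\mathcal X}\Psi_n(z+\tau(\xi))\leq e^{-\delta n}$.
\end{proposition}
\begin{proof}
Take $M$ and $w$ from Lemma~\ref{average}. Assume to the contrary that there is a sequence of examples in which the left side is at least $e^{-o(n)}$. Choose $\xi\in\mathcal X$ with probability proportional to $\Psi_n(z+\tau(\xi))$, independently of $U$ and $w$. Then $F_n\geq n\log\alpha-o(n)$. For an integer $Q\geq\alpha+1$ define
\begin{gather*}
Y=(\rnd{U\alpha^i+W_i}{Q})_{i<n},\qquad Y'=(\rnd{U\alpha^i+w_i}{Q})_{i<n},\\
Z=(U\alpha^i+w_i)_{n\leq i<n+k}.
\end{gather*}
We claim that
\begin{equation}\label{compare}
H(Y\mid Z)-H(Y\mid U)\geq H(Y'\mid Z)-H(Y'\mid U)-o(n).
\end{equation}
To see this, take a large multiple $Q'$ of $Q$. In the definitions of $Y$ and $Y'$, round each of $U\alpha^i$, $W_i$ and $w_i$ down to a multiple of $1/Q'$ before adding. For the modified words the two sides of~\eqref{compare} are $I(R;Y\mid Z)$ and $I(R;Y'\mid Z)-o(n)$, where $R_i=\rnd{U\alpha^i}{Q'}$. So the inequality holds for them by Lemma~\ref{mixing} and Proposition~\ref{transfer}. The modification changes each letter with probability at most $2Q/Q'$. By Fano's inequality, letting $Q'\to\infty$ proves the claim.

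We now estimate the four terms. The word $Y$ is a function of $U+\xi$. By (R1) it takes $O(n)$ values once $V=[U+\xi]_n$ is known. Moreover $U=V\alpha^{-n}-\xi'$ with $\abs{\xi'-\xi}\leq\alpha^{-n}$, so
\[Z=\big(z+\tau(V\alpha^{-n})\big)_{[n,n+k)}-\big(z+\tau(\xi')-w\big)_{[n,n+k)}.\]
Given $V$, this lies in a translate of $-E$. Hence $I(V;Z)\geq ck-D(Z)$ by (E1), and
\[H(Y\mid Z)\leq H(V\mid Z)+O(\log n)\leq n\log\alpha-ck+D(Z)+O(\log n).\]
By (R2) and Proposition~\ref{pressure},
\[H(Y\mid U)\geq H([\xi]_n)-O(1)\geq n(\log\alpha-D(\psi))-o(n).\]
The relative entropy of $(Y',Z)$ with respect to the uniform law is $n\log Q-H(Y'\mid Z)+D(Z)$. It is $o(n)$ by Lemma~\ref{average}, so
\[H(Y'\mid Z)\geq n\log Q+D(Z)-o(n).\]
Finally, uniform continuity of $\psi$ gives $H(Y'\mid U)\leq n(\log Q-D(\psi)+\epsilon_Q)$, where $\epsilon_Q\to0$ as $Q\to\infty$.

Substituting these in~\eqref{compare} yields $ck\leq\epsilon_Qn+o(n)$. For large $Q$ this contradicts $n\leq2Mk$.
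\end{proof}

Let $\nu^z_N$ be the measure $\phi(\xi)\Psi_N(z+\tau(\xi))\,d\xi$ on $[0,1]$. It is carried by the numbers that survive $N$ steps.

\begin{theorem}\label{decay}
There is a $\delta>0$ such that
\[\Big|\int\e(\xi\alpha^NP(\alpha))\,d\nu^z_N(\xi)\Big|\leq e^{-\delta N}\]
for all large $N$, all $z\in\T^\N$ and all nonzero integer polynomials $P$ with $\wt(P)\leq\sqrt N$.
\end{theorem}
\begin{proof}
Write $N=n+k$ with $k=\lfloor N/(M+1)\rfloor$, where the constant $M$ is fixed below. Put $\omega=\alpha^kP(\alpha)$ and $y(\xi)=(z+\tau(\xi))_{[n,N)}$. The integral equals $\int_\R ab$, where
\[a(\xi)=\phi(\xi)\Psi_n(z+\tau(\xi)),\qquad b(\xi)=\e(\omega\alpha^n\xi)\Psi_k(y(\xi)).\]
Let $\kappa_0$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\kappa(u)=N^4\kappa_0(N^4u)$ and
\[g(y)=\int_\R\kappa(u)\e(\omega u)\Psi_k(y+\tau(u))\,du\qquad\text{for }y\in\T^k.\]
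Define $g_0$ and $g_1$ in the same way from $\psi_0$ and $\psi_1$. All three are bounded by $e^{o(k)}$, by~\eqref{upper}.

We first replace $b(\xi)$ by
\[\int\kappa(u)b(\xi+\alpha^{-n}u)\,du=\e(\omega\alpha^n\xi)g(y(\xi)).\]
The function $b$ is a sum of exponentials whose coefficients have absolute sum at most $C^k$, and only frequencies larger than $N^4\alpha^n$ are affected. Expanding $\Psi_n$ in a Fourier series gives
\[\abs{\hat a(s)}\leq C^n\exp\big(-c'(\abs{s}\alpha^{-n})^{1/2}\big),\]
because $(\abs{s}\alpha^{-n})^{1/2}\leq\abs{s-R(\alpha)}^{1/2}+\wt(R)$ whenever $\deg R<n$. So the replacement changes the integral by at most $C^Ne^{-c'N^2}$.

Next we show that $g$ is small on most of $\T^k$. If $\hat g_0(R)\neq0$, then the polynomial $R+\zeta^kP$ has degree at least $k$ and its value at $\alpha$ has modulus at most $2N^4$. Nonresonance gives $\wt(R)\geq\epsilon_0k-\sqrt N\geq\epsilon_0k/2$. Since $g_1=g_0*\phi^{\otimes k}$, we get $\|g_1\|_2\leq e^{-3ck}$ for large $N$, where $c>0$ depends only on $\alpha$ and $\phi$.

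Choose $r>0$ so that $\tilde\phi(x)=\max_{\abs{x'-x}\leq r}\phi(x')$ has integral at most $e^{c/2}$. The function $\tilde g=\abs{g_1}*\tilde\phi^{\otimes k}$ has integral at most $e^{-5ck/2}$, and $\abs{g(y)}\leq\tilde g(y')$ whenever $y'-y\in[-r,r]^k$. By Markov's inequality the set
\[E=\Big\{y\in\T^k\Bigm|\int_{-2}^2\tilde g(y+\tau(u))\,du\geq e^{-ck}\Big\}\]
has measure at most $e^{-ck}$. We now take $M$ and $\delta_1$ from Proposition~\ref{nonconc} for these $c$ and $r$.

Call a cell $\Delta$ of level $n$ \emph{bad} if the mean of $\abs{g(y(\xi))}$ over $\Delta$ is at least $e^{-ck}$. By~\eqref{upper}, the other cells contribute at most $e^{-ck+o(n)}$ to $\int a(\xi)\abs{g(y(\xi))}\,d\xi$. If $\xi'$ is within $\alpha^{-n}$ of a bad cell, then $y(\xi')+[-r,r]^k\subseteq E$. Proposition~\ref{nonconc} therefore applies to any choice of one point of $[0,1]$ from each bad cell, and the bad cells contribute at most $e^{-\delta_1n+o(n)}$.
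\end{proof}

\begin{corollary}\label{density}
The total masses $m_N(z)$ of $\nu_N^z$ converge uniformly to a continuous function $m$ on $\T^\N$ with mean $1$. For every $z$, the image of $\nu^z_N$ under $\xi\mapsto\sigma^N(z+\tau(\xi))$ converges weakly to $m(z)$ times the Haar measure of $\T^\N$.
\end{corollary}
\begin{proof}
Expand the last factor of $\Psi_{N+1}$ in a Fourier series, and apply the theorem to the frequencies $j$ with $0<\abs{j}\leq N$. This gives
\[\abs{m_{N+1}-m_N}\leq Ce^{-\delta N}+Ce^{-c\sqrt N}m_N.\]
So the functions $m_N$ are uniformly bounded and converge uniformly. Each of them is continuous and has mean $1$. The second claim follows by applying the theorem to each nontrivial character.
\end{proof}

\section{The Threshold for $Z$-Numbers}

We can now prove the main results. We begin with existence.

\begin{theorem}\label{exist}
Let $\alpha$ be nonresonant and let $S\subseteq\T$ be open with $\abs{S}>1/\alpha$. Then $\alpha$ has a neighborhood in which every base $\beta$ satisfies $Z_\beta(S,z)\neq\emptyset$ for all $z\in\T^\N$. Moreover, for all $z$,
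\[\dim_HZ_\alpha(S,z)\geq1+\frac{\log\abs{S}}{\log\alpha}.\]
\end{theorem}
\begin{proof}
Let $1/\alpha<s<\abs{S}$. Choose a continuous density $\psi_0\leq1/s$ with support in $S$. Choose a mollifier $\phi$ supported in $[0,r]$, with $r$ so small that $\psi=\psi_0*\phi*\phi$ satisfies
\begin{equation}\label{margin}
\supp\psi+[0,2r/(\alpha-1)]\subseteq S.
\end{equation}
Let $m$ be as in Corollary~\ref{density}. The set $\mathcal K=\{m\geq1/2\}$ is compact and contains the nonempty open set $\mathcal O=\{m>1/2\}$. Write $\tau_\beta(u)=(u\beta^i)_{i\in\N}$. Consider the following two statements.
\begin{enumerate}
\item For every $z\in\T^\N$ there is a $u_0>0$ such that $z+\tau_\beta(u_0)\in\mathcal O$.
\item For every $y\in\mathcal K$ there are $u\in[0,r]$ and $N\geq1$ such that $\Psi_N(y+\tau_\beta(u))>0$ and $\sigma^N(y+\tau_\beta(u))\in\mathcal O$.
\end{enumerate}
For $\beta=\alpha$ the first holds by Kronecker's theorem, since $\alpha$ is transcendental, and the second holds by Corollary~\ref{density}. For fixed $u_0$, $u$ and $N$ the conditions are open in $(z,\beta)$ and in $(y,\beta)$. By compactness of $\T^\N$ and $\mathcal K$, both statements hold for all $\beta$ in a neighborhood of $\alpha$. We may assume that $\beta-1\geq(\alpha-1)/2$ there.

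Given $\beta$ and $z$, apply the first statement. Then apply the second repeatedly, each time to the point of $\mathcal O$ just obtained. This gives $u_0$ and pairs $(u_j,N_j)$ for $j\geq1$. Put $t_j=N_1+\dots+N_{j-1}$ and
\[\xi=u_0+\sum_{j\geq1}u_j\beta^{-t_j}.\]
If $t_j\leq i<t_{j+1}$, the terms up to $u_j$ place $z_i+\xi\beta^i$ in $\supp\psi$. The later terms add a number in $[0,r/(\beta-1)]$. By~\eqref{margin}, $\xi\in Z_\beta(S,z)$.

For the dimension, take $y=z+\tau(u_0)\in\mathcal O$ and a weak limit point $\nu$ of the measures $\nu^y_N$. It has mass at least $1/2$, and $u_0+\supp\nu\subseteq Z_\alpha(S,z)$. The indicator of $[0,1]$ is dominated by a finite linear combination of translates of $\phi$. So Corollary~\ref{density} shows that the integrals in~\eqref{upper} are bounded uniformly in $n$ and $z$. Bounding the first $t$ factors of $\Psi_N$ by $1/s$, we see that $\nu$ gives mass $O((s\alpha)^{-t})$ to every interval of length $\alpha^{-t}$. By the mass distribution principle the dimension is at least $\log(s\alpha)/\log\alpha$. Now let $s\to\abs{S}$.
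\end{proof}

For the converse we use Proposition~\ref{pressure} in the following form.

\begin{lemma}\label{cells}
Let $\alpha$ be nonresonant, let $d\in\{1,2\}$, let $S$ be closed, and let $\max(\abs{S},\alpha^{-d})<s<1$. Then $S$ has a neighborhood $S^+$ with the following property. Uniformly in $z$, the points $x$ of a unit cube such that $z_i+\tau(x)_i\in S^+$ for all $i<n$ meet at most $(\alpha^ds)^ne^{o(n)}$ cells of level $n$.
\end{lemma}
\begin{proof}
Choose a continuous density $\psi\leq1/s$ that equals $1/s$ on a neighborhood $S^+$ of $S$. Then $\gamma_0<d\log\alpha$, so Proposition~\ref{pressure} gives $\gamma_d\leq d\log\alpha$. By~\eqref{gibbs} the number of cells is at most $s^ne^{\Phi_n}$.
\end{proof}

\begin{theorem}\label{nonexist}
For almost every $\alpha>1$ and every real $\xi\neq0$, the set of limit points of $(\xi\alpha^n)_{n\in\N}$ in $\T$ has measure at least $1/\alpha$.
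\end{theorem}
\begin{proof}
Suppose that the claim fails for a base $\beta$. Replacing $\xi$ by $\abs{\xi}\beta^N$ for a large $N$, we find a $\xi\geq1$ in $Z_\beta(S)$, where $S$ is a finite union of closed rational intervals with $\abs{S}<1/\beta$. There are countably many such $S$, so we fix one. By Proposition~\ref{ae} it suffices to show that every nonresonant $\alpha<1/\abs{S}$ lies in an open interval $B$ in which almost no $\beta$ has such a $\xi$.

Call a sequence $x_i=\xi\beta^i$ \emph{admissible} if $\beta\in B$, $\xi\geq1$ and $\xi\in Z_\beta(S)$. Its \emph{state} at time $t$ is $(\lfloor x_t\rfloor,\lfloor x_{t+1}\rfloor)$. Apply Lemma~\ref{cells} with $d=2$ and $s<1/\alpha$, and choose $\vartheta$ with $\alpha^2s<\vartheta<\alpha$. We claim that if $L$ is large and $B$ is small in terms of $L$, then the state at time $t$ leaves at most $\vartheta^L$ possibilities for the state at time $t+L$.

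Fix an admissible sequence $x^*$. Let $x$ be another one with the same state at time $t$, and put $y_i=x_{t+i}-x^*_{t+i}$. Both sequences satisfy $x_{i+2}=x_{i+1}^2/x_i$. The mean value theorem gives
\[y_{i+2}=2\beta_iy_{i+1}-\beta_i^2y_i\qquad\text{for some }\beta_i\in B.\]
Put $u=y_0$ and $v=y_1/\alpha-y_0$, so that $(u,v)\in[-2,2]^2$. As $B$ shrinks to $\alpha$, the differences $y_i-(u+iv)\alpha^i$ for $i\leq L+1$ tend to zero, uniformly in $t$, $x$ and $x^*$.

For small $B$ it follows that $x^*_{t+i}+\tau(u,v)_i\in S^+$ for all $i<L$. It also follows that $[(u,v)]_L$ determines $y_L$ and $y_{L+1}$ up to a constant that depends only on $\alpha$. By Lemma~\ref{cells} there are at most $C(\alpha^2s)^Le^{o(L)}\leq\vartheta^L$ possible states at time $t+L$. This proves the claim.

Shrink $B$ so that $\beta_0=\inf B>\vartheta$, and fix one of the countably many states at time $0$. At a time $t$ divisible by $L$ there are at most $\vartheta^t$ possible states. Since $\beta=x_{t+1}/x_t$ and $x_t\geq\beta_0^t$, each state confines $\beta$ to an interval of length $O(\beta_0^{-t})$. The total length of these intervals tends to zero.
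\end{proof}

\begin{corollary}\label{threshold}
Almost every $\alpha>1$ has the following properties.
\begin{enumerate}
\item Let $S$ be a finite union of intervals. If $\abs{S}<1/\alpha$, then $Z_\alpha(S)$ is empty. If $\abs{S}>1/\alpha$, then
\[\dim_HZ_\alpha(S)=1+\frac{\log\abs{S}}{\log\alpha}>0.\]
\item $Z$-numbers exist in base $\alpha$ if and only if $\alpha>2$.
\item $\displaystyle\inf_{\xi>0}\Big(\limsup_{n\to\infty}\fractional(\xi\alpha^n)-\liminf_{n\to\infty}\fractional(\xi\alpha^n)\Big)=\frac1\alpha$.
\end{enumerate}
\end{corollary}
\begin{proof}
Emptiness follows from Theorem~\ref{nonexist}. By Proposition~\ref{ae} we may assume that $\alpha$ is nonresonant. Theorem~\ref{exist} applied to the interior of $S$ gives the lower bound for the dimension. Lemma~\ref{cells} with $d=1$ applied to the closure gives the upper bound, which is trivial if $\abs{S}=1$. The other two claims follow by taking $S$ to be an interval.
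\end{proof}

We return to the automata $\Pi_{p/q,pq}$. In the space-time diagram of the base-$pq$ expansion of $\xi$, the column just after the radix point holds the digits $\lfloor pq\fractional(\xi(p/q)^n)\rfloor$ for $n\in\N$.

\begin{corollary}\label{automata}
Let $S\subseteq[0,1)$ be nonempty and open. There is a relatively closed null set $\mathcal N\subseteq(1/\abs{S},\infty)$ such that, for every fraction $p/q>1/\abs{S}$ outside $\mathcal N$, some positive real number has a space-time diagram in which this column contains only digits $\lfloor pqx\rfloor$ with $x\in S$.

In every compact subinterval of $(1/\abs{S},\infty)$ of positive length, the proportion of such fractions among those with denominator at most $Q$ tends to $1$ as $Q\to\infty$. In this sense almost all fractions $p/q>2$ have $Z$-numbers.
\end{corollary}
\begin{proof}
Let $\mathcal N$ be the complement of the union of the open neighborhoods given by Theorem~\ref{exist}. It is null by Proposition~\ref{ae}. The fractions with denominator at most $Q$ become equidistributed, so a compact null set contains a vanishing proportion of them.
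\end{proof}

\section{Conclusions}

We have shown that in almost every base the solvability of Mahler's problem depends only on the measure of the target, apart from the boundary case $\abs{S}=1/\alpha$. The proofs do not identify the exceptional bases. For $Z$-numbers, any exceptions above the threshold lie in a closed null subset of $[2,3]$.

\begin{problem}
Do $Z$-numbers exist in every base $\alpha>2$?
\end{problem}

For a fixed fraction the measure of the target is not the right invariant~\cite{KK17}. The automaton $\Pi_{p/q,pq}$ has entropy $\log p$, of which the real direction accounts for $\log(p/q)$. This suggests that the threshold is the entropy $\log q$. Our argument would need a substitute for Definition~\ref{nonres} which rules out sparse power series that vanish at $q/p$ for a nontrivial reason, and we do not know how to prove one.

\begin{problem}
Let $S$ be open. Suppose that the configurations whose space-time diagrams have all fractional parts in some fixed compact subset of $S$ carry entropy greater than $\log q$ under $\Pi_{p/q,pq}$. Is $Z_{p/q}(S)$ nonempty?
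\end{problem}

\end{document}
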